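# Orbit equivalence of higher-rank graphs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlsen and Rout proved that period-preserving continuous orbit equivalence of finitely aligned higher-rank graphs is equivalent to isomorphism of their groupoids, and to diagonal-preserving isomorphism of their $C^*$-algebras or their Kumjian–Pask algebras. Their proof rests on two separate groupoid reconstruction theorems. We give a short proof of the full graded theorem that uses neither. We view algebra elements as matrices of Laurent polynomials, or of functions on a torus, and read off the groupoid isomorphism from the degrees of matrix entries. We also recover their characterisations of eventual conjugacy and two-sided conjugacy.

## 1. Introduction

### 1.1. Setting

Let $\Lambda$ be a finitely aligned $k$-graph with degree functor $d$ and boundary path space $X=\partial\Lambda$. Each $x\in X$ has a degree $d(x)\in(\mathbb N\cup\{\infty\})^k$. For $m\in\mathbb N^k$ with $m\le d(x)$, it factors uniquely as a path $x(0,m)$ of degree $m$ followed by a boundary path $\sigma^mx$. Writing $\sigma^mx$ presupposes that $m\le d(x)$. The boundary path groupoid is
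$$G=\bigcup_{m,n\in\mathbb N^k}Z(m,n),\qquad Z(m,n)=\{(x,m-n,y):\sigma^mx=\sigma^ny\},$$
with product $(x,p,y)(y,q,w)=(x,p+q,w)$ and unit space $X$. We write $r(\gamma),c(\gamma),s(\gamma)$ for the three coordinates of $\gamma\in G$.

Throughout, $R$ is a commutative ring with $1\ne0$ that is reduced (no nonzero nilpotents) and indecomposable (no idempotents except $0$ and $1$). The only results about $k$-graphs that we quote are the standard groupoid models.

* $G$ is a second-countable Hausdorff ample groupoid; *ample* means étale with a basis of compact open bisections. For paths $\mu,\nu$ with the same source, $Z(\mu,\nu)=\{(\mu x,d(\mu)-d(\nu),\nu x)\}$ is a compact open bisection [FMY, §6]. In particular, each $Z(m,n)$ is open.
* The assignment $s_\mu s_\nu^*\mapsto 1_{Z(\mu,\nu)}$ identifies $C^*(\Lambda)$ with $C^*(G)$ [FMY, Theorem 6.13]. It also identifies the Kumjian–Pask algebra $\mathrm{KP}_R(\Lambda)$ with the convolution algebra $A_R(G)$ of locally constant, compactly supported functions $G\to R$ [CP, Proposition 5.4]. The diagonal subalgebras become $C_0(X)$ and $A_R(X)$.

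A functor $\eta$ from $\Lambda$ to a discrete group $\Gamma$ gives a continuous homomorphism $b:G\to\Gamma$, equal to $\eta(\mu)\eta(\nu)^{-1}$ on $Z(\mu,\nu)$. This grades $\mathrm{KP}_R(\Lambda)$: the elements of degree $\kappa$ are those supported in $b^{-1}(\kappa)$. The corresponding coaction $\delta_\eta:C^*(\Lambda)\to C^*(\Lambda)\otimes C^*(\Gamma)$ is given by $\delta_\eta(s_\mu)=s_\mu\otimes\eta(\mu)$.

The *periodicity group* and *inner periodicity group* of $x$ are
$$\operatorname{Per}(x)=\{m-n:\sigma^mx=\sigma^nx\},\qquad \operatorname{IP}(x)=\{m-n:\sigma^m=\sigma^n\text{ near }x\}.$$

### 1.2. The theorem

For $i=1,2$, let $\Lambda_i$ be a finitely aligned $k_i$-graph with a functor $\eta_i:\Lambda_i\to\Gamma$, and define $X_i,G_i,b_i$ as above. Let $h:X_1\to X_2$ be a homeomorphism.

An *orbit cocycle* for $h$ is a family of continuous maps $f_m,g_m:\{x\in X_1:d(x)\ge m\}\to\mathbb N^{k_2}$, for $m\in\mathbb N^{k_1}$, such that, with $p_m=g_m-f_m$,
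$$\sigma^{g_m(x)}(hx)=\sigma^{f_m(x)}(h\sigma^mx),\tag{O1}$$
$$p_{m+n}(x)=p_m(x)+p_n(\sigma^mx).\tag{O2}$$
We say that the orbit cocycle

* is *graded* if $\eta_1(x(0,m))=\eta_2\big((hx)(0,g_m(x))\big)\,\eta_2\big((h\sigma^mx)(0,f_m(x))\big)^{-1}$ for all $m$ and $x$;
* *preserves periods* if $\{p_m(x)-p_n(x):\sigma^mx=\sigma^nx\}=\operatorname{Per}(hx)$ for all $x$;
* *preserves inner periods* if $\{p_m(x)-p_n(x):\sigma^m=\sigma^n\text{ near }x\}=\operatorname{IP}(hx)$ for all $x$.

The map $h$ is a *continuous orbit equivalence* if both $h$ and $h^{-1}$ have orbit cocycles. By (O1), it then maps orbits onto orbits.

The idempotents of either diagonal are the functions $1_K$ with $K\subseteq X_i$ compact and open. By Stone duality, every diagonal-preserving isomorphism $\Phi$ of the algebras therefore *induces* a unique homeomorphism $h$ with $\Phi(1_K)=1_{h(K)}$.

**Main Theorem** (Carlsen–Rout). *For a homeomorphism $h:X_1\to X_2$, the following are equivalent.*

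1. *$h$ extends to an isomorphism of topological groupoids $\phi:G_1\to G_2$ with $b_2\phi=b_1$.*
2. *$h$ and $h^{-1}$ have graded orbit cocycles that preserve periods.*
3. *$h$ and $h^{-1}$ have graded orbit cocycles that preserve inner periods.*
4. *$h$ is induced by a diagonal-preserving $*$-isomorphism $\Phi:C^*(\Lambda_1)\to C^*(\Lambda_2)$ with $\delta_{\eta_2}\Phi=(\Phi\otimes\mathrm{id})\delta_{\eta_1}$.*
5. *$h$ is induced by a diagonal-preserving graded ring isomorphism $\mathrm{KP}_R(\Lambda_1)\to\mathrm{KP}_R(\Lambda_2)$.*
6. *$h$ is induced by a diagonal-preserving graded $*$-algebra isomorphism $\mathrm{KP}_R(\Lambda_1)\to\mathrm{KP}_R(\Lambda_2)$.*

This contains Proposition 3.8 and Corollary 3.12 of [CR]. The ungraded version, their Corollary 3.13, is the case of trivial $\Gamma$.

We have made explicit two conventions used in the proofs in [CR]. The pairs $(m,n)$ in the period conditions are those that witness the period. Also, the same cocycle must satisfy both the grading condition and the period condition.

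### 1.3. Previous proofs and what is new

For directed graphs, results of this kind are due to Matsumoto [M], Brownlowe–Carlsen–Whittaker [BCW], Arklint–Eilers–Ruiz [AER] and Carlsen–Winger [CW]. The proof in [CR] for higher rank has three parts.

* For (1)–(3), it constructs a minimal-exponent function on $G$ and proves that it is continuous. It then proves injectivity and surjectivity separately under each of (2) and (3).
* For (4), it quotes Carlsen–Ruiz–Sims–Tomforde [CRST, Theorem 6.2]. That theorem is proved by building an extended Weyl groupoid from normalisers and the fibres of the relative commutant of the diagonal, determining that commutant, and identifying the new groupoid with $G$.
* For (5) and (6), it quotes Steinberg [S, Theorem 5.7], which extends [CR2]. That theorem is proved by showing that the normalisers form an inverse semigroup, verifying a local bisection hypothesis, and recovering $G$ as a groupoid of germs.

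I know of no shorter route in the later literature. For example, the analogous theorem for partial actions in [CK] also invokes [CRST].

The contribution of this paper is the proof. In Section 2, one coset argument handles (2) and (3) together, and a clopen partition replaces the minimal-exponent function. In Section 3, both reconstruction theorems are replaced by the single formula
$$\phi(x,m,y)=\big(hx,\ \deg\Phi(1_U)[hx,hy],\ hy\big).\tag{1.1}$$
Here $U$ is any compact open bisection containing $(x,m,y)$, the brackets denote a matrix entry, and $\deg$ is the exponent of a monomial or a vector of winding numbers. No auxiliary groupoid is constructed, and neither the normalisers nor the commutant of the diagonal have to be determined. The formula uses the coordinate $c$, so it does not recover [CRST] or [S] for all the groupoids treated there.

Several ingredients are borrowed. The rank argument and the use of interior isotropy in Lemma 1 occur in [CR]. Viewing orbit cocycles as homomorphisms is standard; see [CRST, CR, CK]. Detecting isotropy by homotopy classes of unitaries comes from [BCW, CRST], and detecting it by units of group rings comes from [CR2, S].

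## 2. Orbit cocycles and groupoids

A *$\mathbb Z^k$-relation* is a Hausdorff ample groupoid $G$ with a continuous homomorphism $c:G\to\mathbb Z^k$ such that each arrow $\gamma$ is determined by $(r(\gamma),c(\gamma),s(\gamma))$. We identify $\gamma$ with this triple. Boundary path groupoids are examples.

Write $\operatorname{Iso}(G)=\{\gamma:r(\gamma)=s(\gamma)\}$, and let $\operatorname{Iso}^\circ(G)$ be its interior. Products and inverses of open sets in $G$ are open, so both are subgroupoids. We use the following elementary fact.

**(E)** If $F$ is continuous and both $q$ and $q\circ F$ are local homeomorphisms, then $F$ is open.

Indeed, $F$ is locally the composite of $q\circ F$ with a local inverse of $q$.

**Lemma 1.** *Let $G_i$ be a $\mathbb Z^{k_i}$-relation for $i=1,2$. Let $\phi:G_1\to G_2$ and $\psi:G_2\to G_1$ be continuous homomorphisms that are mutually inverse on the unit spaces. Let $I$ stand for either $\operatorname{Iso}$ or $\operatorname{Iso}^\circ$. If $\phi(I(G_1))=I(G_2)$ and $\psi(I(G_2))=I(G_1)$, then $\phi$ is an isomorphism of topological groupoids.*

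*Proof.* The homomorphism $\theta=\psi\phi$ fixes the units. So $\varepsilon(\gamma)=\theta(\gamma)\gamma^{-1}$ defines a continuous map $G_1\to G_1$ with values in $\operatorname{Iso}(G_1)$. Since $r\varepsilon=r$, its image is open by (E), and hence lies in $I(G_1)$.

Let $I_x$ be the fibre of $I(G_1)$ at a unit $x$. It is a free abelian group of finite rank and $\theta(I_x)=I_x$, so $\theta$ is bijective on $I_x$. The cosets $I_{r(\gamma)}\gamma$ partition $G_1$, and
$$\theta(\alpha\gamma)=\theta(\alpha)\,\varepsilon(\gamma)\,\gamma\qquad(\alpha\in I_{r(\gamma)})$$
shows that $\theta$ maps each coset bijectively onto itself. Thus $\psi\phi$ is bijective. By symmetry so is $\phi\psi$, and hence so is $\phi$. Finally, $\phi$ is open by (E), because $r\phi=\phi r$ is a local homeomorphism. ∎

Now return to boundary path groupoids, and put $t_m(x)=(x,m,\sigma^mx)$. The map $t_m$ inverts $r$ on the open set $Z(m,0)$, so it is continuous. We have
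$$t_{m+n}(x)=t_m(x)\,t_n(\sigma^mx),\qquad (x,m-n,y)=t_m(x)\,t_n(y)^{-1}\ \text{ on }Z(m,n).\tag{2.1}$$

**Lemma 2.** *Each orbit cocycle for $h$ determines a unique continuous homomorphism $\phi:G_1\to G_2$ extending $h$ such that*
$$\phi(t_m(x))=(hx,p_m(x),h\sigma^mx).$$
*Every continuous homomorphism extending $h$ arises in this way. Moreover, the cocycle*

* *is graded if and only if $b_2\phi=b_1$;*
* *preserves periods if and only if $\phi(\operatorname{Iso}(G_1))=\operatorname{Iso}(G_2)$;*
* *preserves inner periods if and only if $\phi(\operatorname{Iso}^\circ(G_1))=\operatorname{Iso}^\circ(G_2)$.*

*Proof.* By (O1),
$$T_m(x):=(hx,p_m(x),h\sigma^mx)=t_{g_m(x)}(hx)\,t_{f_m(x)}(h\sigma^mx)^{-1}$$
is a continuous $G_2$-valued function of $x$. By (O2), $T_{m+l}(x)=T_m(x)T_l(\sigma^mx)$ and $T_0=h$. In view of (2.1), we must define
$$\phi(x,m-n,y)=T_m(x)T_n(y)^{-1}\quad\text{on }Z(m,n).$$
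This value does not change when $(m,n)$ is enlarged to $(m+l,n+l)$ with $m+l\le d(x)$. Two pairs $(m,n)$ and $(m',n')$ for the same arrow have the common enlargement $(m\vee m',n\vee n')$, where $\vee$ is the coordinatewise maximum. So $\phi$ is well defined, and it is continuous on each open set $Z(m,n)$. After enlargement, two composable arrows lie in sets $Z(m,n)$ and $Z(n,l)$ with the same $n$. The middle factors then cancel, so $\phi$ is multiplicative.

Conversely, let $\phi$ be given. Cover $G_2$ by a sequence of compact open sets, each contained in some $Z(m,n)$, and remove from each set its predecessors. This clopen partition gives locally constant maps $M,N:G_2\to\mathbb N^{k_2}$ with $\zeta\in Z(M(\zeta),N(\zeta))$ for all $\zeta$. Then $g_m=M\phi t_m$ and $f_m=N\phi t_m$ satisfy (O1), and $p_m=c\phi t_m$ satisfies (O2) by (2.1). This orbit cocycle determines $\phi$.

The grading condition says that $b_1$ and $b_2\phi$ agree on the arrows $t_m(x)$, which generate $G_1$.

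The isotropy at $x$ consists of the arrows $t_m(x)t_n(x)^{-1}$ with $\sigma^mx=\sigma^nx$, and $\phi$ sends such an arrow to $(hx,p_m(x)-p_n(x),hx)$. This gives the last two assertions, once we check that such an arrow, in either groupoid, lies in $\operatorname{Iso}^\circ$ exactly when $\sigma^m=\sigma^n$ near $x$. If it lies in $\operatorname{Iso}^\circ$, then $\sigma^m=\sigma^n$ on the neighbourhood $r(\operatorname{Iso}^\circ\cap Z(m,n))$ of $x$. Conversely, if $\sigma^m=\sigma^n$ on an open set, then $y\mapsto t_m(y)t_n(y)^{-1}$ maps that set into $\operatorname{Iso}$, with open image by (E). ∎

**Proof that (1), (2) and (3) are equivalent.** An isomorphism preserves $\operatorname{Iso}$ and $\operatorname{Iso}^\circ$. So Lemma 2, applied to $\phi$ and $\phi^{-1}$, shows that (1) implies (2) and (3). Given (2) or (3), Lemma 2 provides homomorphisms $\phi$ and $\psi$ as in Lemma 1, with $b_2\phi=b_1$. This gives (1). ∎

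## 3. From algebras to groupoids

### 3.1. Matrices

Let $G$ be a $\mathbb Z^k$-relation with unit space $X$. We treat two cases together.

| | scalars | algebra $A$ | diagonal $D$ | entries $L$ |
|---|---|---|---|---|
| ring case | $R$ | $A_R(G)$ | $A_R(X)$ | $R[z_1^{\pm1},\dots,z_k^{\pm1}]$ |
| $C^*$-case | $R=\mathbb C$ | $C^*(G)$ | $C_0(X)$ | $C(\mathbb T^k)$ |

The letters $U,V$ denote compact open bisections. The functions $1_U$ span $A_R(G)$, and $A_{\mathbb C}(G)$ is dense in $C^*(G)$.

For a compactly supported function $a$ on $G$ and $x,y\in X$, put
$$a[x,y]=\sum_{m\,:\,(x,m,y)\in G}a(x,m,y)\,z^m\ \in L.$$
Functions on $X$ become diagonal matrices, and convolution becomes matrix multiplication:
$$(aa')[x,y]=\sum_{w\in X}a[x,w]\,a'[w,y].\tag{3.1}$$

In the $C^*$-case, evaluating the entries at $z\in\mathbb T^k$ gives a $*$-representation of $C_c(G)$ on $\ell^2(X)$. The operators are bounded because a function supported on a bisection acts as a weighted partial permutation. This representation extends to $C^*(G)$. Hence $a\mapsto a[x,y]$ extends to a contraction $A\to L$, and (3.1) holds pointwise on $\mathbb T^k$.

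For $a\in C^*(G)$, let $a(x,m,y)$ be the $m$th Fourier coefficient of $a[x,y]$. Approximation by elements of $A_{\mathbb C}(G)$ gives two facts.

* **(A1)** The coefficients $a(x,m,y)$ vanish off $G$ and define a function in $C_0(G)$.
* **(A2)** The set $\{a[x,y]:x,y\in X\}$ has compact closure in $L$. Indeed, it is finite for $a\in A_{\mathbb C}(G)$, and hence totally bounded for every $a$.

In both cases, $\operatorname{supp}a=\{\gamma\in G:a(\gamma)\neq0\}$ is open.

### 3.2. Degrees

For a subgroup $P\le\mathbb Z^k$, let $L_P$ consist of the elements of $L$ whose coefficients vanish off $P$. In the ring case this is the group ring $R[P]$. In the $C^*$-case it is the closed span of $\{z^p:p\in P\}$, by Fejér's theorem. Since every character of $P$ extends to $\mathbb Z^k$, this span is $C(\widehat P)=C^*(P)$.

Call an element *neutral in $L_P$* if it lies in $R^\times$ (ring case) or in $\exp(L_P)$ ($C^*$-case). The next lemma is classical.

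**Lemma 3.** *Every invertible $v\in L$ has the form $z^mv_0$ with $v_0$ neutral in $L$, for a unique $m=:\deg v\in\mathbb Z^k$. The map $\deg$ is a homomorphism, and in the $C^*$-case it is locally constant. If $v\in L_P$, then $\deg v\in P$ and $v_0$ is neutral in $L_P$.*

*Proof.* In the ring case, write $v=\sum\tau_mz^m$ and $v^{-1}=\sum\tau'_mz^{-m}$. Over a domain, an invertible Laurent polynomial has only one term, as one sees by comparing lexicographically extreme terms. So for $m\ne n$ the product $\tau_m\tau_n$ lies in every prime ideal of $R$, and is therefore zero. The elements $\tau_m\tau'_m$ are thus pairwise orthogonal with sum $1$. They are idempotents, so one of them equals $1$. For that $m$ we get $v=\tau_mz^m$ with $\tau_m\in R^\times$, and all the assertions follow.

In the $C^*$-case, let $\deg v$ be the vector of winding numbers of $v$ along the coordinate circles. It is additive and locally constant, and $\deg z^m=m$. By the lifting criterion for $\exp:\mathbb C\to\mathbb C^\times$, it vanishes exactly when $v$ has a continuous logarithm. This gives the factorisation. If $v\in L_P$, then $v$ is invertible in the unital $C^*$-subalgebra $L_P=C(\widehat P)$. Since $\widehat P$ is a torus, we can factor $v$ there, and uniqueness gives the last assertion. ∎

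### 3.3. The groupoid isomorphism

**Proposition 4.** *For $i=1,2$, let $G_i$ be a $\mathbb Z^{k_i}$-relation with a continuous homomorphism $b_i:G_i\to\Gamma$. Let $\Phi:A_1\to A_2$ be a ring isomorphism (a $*$-isomorphism in the $C^*$-case) with $\Phi(D_1)=D_2$, inducing the homeomorphism $h$. Suppose that, for all $U$ and all $\kappa\in\Gamma$,*
$$U\subseteq b_1^{-1}(\kappa)\ \Longrightarrow\ \operatorname{supp}\Phi(1_U)\subseteq b_2^{-1}(\kappa).\tag{3.2}$$
*Then (1.1) defines an isomorphism of topological groupoids $\phi:G_1\to G_2$ that extends $h$ and satisfies $b_2\phi=b_1$.*

*Proof.* Use $h$ to identify both unit spaces with one space $X$. Then $\Phi(1_K)=1_K$ for every compact open $K\subseteq X$.

**Step 1: the formula is multiplicative.** First we show that
$$\Phi(1_U)[x,y]=0\quad\text{unless $U$ contains an arrow from $y$ to $x$.}\tag{3.3}$$
If there is no such arrow, the compact set $\{(r(\gamma),s(\gamma)):\gamma\in U\}$ misses $(x,y)$. So $1_K1_U1_{K'}=0$ for some compact open sets $K\ni x$ and $K'\ni y$. Applying $\Phi$ and taking the $(x,y)$ entry gives (3.3).

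For $\gamma=(x,m,y)\in U$, put
$$u(\gamma)=\Phi(1_U)[x,y]\in L_2.$$
This does not depend on $U$, because $\gamma\in V\subseteq U$ implies $\Phi(1_V)=\Phi(1_U)1_{s(V)}$. Since $1_U1_V=1_{UV}$, equations (3.1) and (3.3) give $u(\gamma\gamma')=u(\gamma)u(\gamma')$. Also $u=1$ on $X$. So each $u(\gamma)$ is invertible. In the $C^*$-case it is unitary, since $1_U^*=1_{U^{-1}}$.

Therefore
$$\phi(\gamma)=(r(\gamma),\deg u(\gamma),s(\gamma))$$
is a multiplicative map from $G_1$ to $X\times\mathbb Z^{k_2}\times X$ that fixes the units.

**Step 2: $\phi$ maps into $G_2$, and $b_2\phi=b_1$.** Fix $U\subseteq b_1^{-1}(\kappa)$; such sets cover $G_1$ as $\kappa$ varies. Put $a=\Phi(1_U)$, and let $\alpha:s(U)\to r(U)$ be the bijection determined by $U$. Let $W$ be the interior of
$$\{\zeta\in G_2:\ s(\zeta)\in s(U),\ \ r(\zeta)=\alpha(s(\zeta)),\ \ b_2(\zeta)=\kappa\}.$$
The open set $\operatorname{supp}a$ lies in the displayed set, by (3.2) and (3.3). So does the open set $WW^{-1}W$. Hence both lie in $W$.

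Take $\gamma\in U$ with source $y$, and let $C=\{n:(\alpha y,n,y)\in W\}$. This set contains every exponent occurring in $u(\gamma)=a[\alpha y,y]\ne0$, and $C-C+C\subseteq C$. So $C$ is a coset $n_0+P$ of a subgroup $P$. Lemma 3, applied to $z^{-n_0}u(\gamma)$, gives $\deg u(\gamma)\in C$. That is, $\phi(\gamma)\in W\subseteq b_2^{-1}(\kappa)$.

**Step 3: $\phi$ is continuous.** Keep the notation of Step 2. Each $W_n=W\cap c^{-1}(n)$ is an open bisection. Since $c^{-1}(n)$ is closed and $\operatorname{supp}a\subseteq W$, the function $a|_{W_n}$ has compact support in the ring case, and lies in $C_0(W_n)$ in the $C^*$-case by (A1). Transporting it to $s(W_n)$ and extending by zero therefore gives a continuous function of $y\in s(U)$. This function is the $n$th coefficient of $a[\alpha y,y]$.

In the ring case only finitely many $n$ occur, so $y\mapsto a[\alpha y,y]$ is locally constant. In the $C^*$-case this map is norm-continuous by (A2), because on a compact subset of $C(\mathbb T^{k_2})$ the topology of coefficientwise convergence is the norm topology. In both cases $\deg u$ is locally constant on $U$. Where it equals $n$, we have $\phi=(s|_{W_n})^{-1}\circ s$, which is continuous.

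**Step 4: $\phi$ maps isotropy onto isotropy.** Fix $x\in X$, and let $P=\{m:(x,m,x)\in G_1\}$. For $\tau\in R$, put $\rho(\tau)=\Phi(\tau1_K)(x)$, where $K$ is any compact open neighbourhood of $x$. This does not depend on $K$ and defines a unital ring homomorphism $R\to R$, which is the identity in the $C^*$-case.

The universal property of the group algebra $L_P\subseteq L_1$ gives a unital homomorphism (a $*$-homomorphism in the $C^*$-case)
$$\Theta:L_P\to L_2,\qquad\Theta(\tau z^m)=\rho(\tau)\,u(x,m,x).$$
It sends neutral elements to neutral elements. It also satisfies
$$\Theta(a[x,x])=\Phi(a)[x,x]\qquad(a\in A_1).\tag{3.4}$$
For $a=\tau1_U=(\tau1_{r(U)})1_U$, this follows from the definition of $u$ and from (3.3). The general case follows by additivity and, in the $C^*$-case, continuity.

Now let $(x,n,x)\in G_2$, and choose $V$ containing it. The element $v=\Phi^{-1}(1_V)[x,x]$ lies in $L_P$, and it is invertible by Step 1 for $\Phi^{-1}$. By Lemma 3, $v=z^mv_0$ with $m\in P$ and $v_0$ neutral in $L_P$. Then (3.4) gives
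$$z^n=1_V[x,x]=\Theta(v)=u(x,m,x)\,\Theta(v_0).$$
Taking degrees, we get $\phi(x,m,x)=(x,n,x)$.

Finally, apply Steps 1–4 to $\Phi^{-1}$, with trivial $\Gamma$, to obtain $\psi:G_2\to G_1$. Lemma 1 shows that $\phi$ is an isomorphism. ∎

**End of the proof of the Main Theorem.** Given (1), the map $a\mapsto a\circ\phi^{-1}$ gives diagonal-preserving $*$-isomorphisms of both kinds of algebra, and they induce $h$. They send $1_U$ to $1_{\phi(U)}$, so (6) holds. Clearly (6) implies (5). A graded ring isomorphism satisfies (3.2), so (5) implies (1) by Proposition 4.

For the coactions, note that
$$\delta_\eta(1_U)=1_U\otimes\kappa\qquad\text{when }U\subseteq b^{-1}(\kappa).\tag{3.5}$$
This holds because $1_U$ is a finite sum of elements $s_\mu s_\nu^*1_K$ with $\eta(\mu)\eta(\nu)^{-1}=\kappa$. Such functions $1_U$ span a dense subspace, so (1) implies (4).

By (3.5), linearity and continuity, the bounded functional $\mathrm{ev}_\gamma:a\mapsto a(\gamma)$ satisfies
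$$(\mathrm{ev}_\gamma\otimes\mathrm{id})\,\delta_\eta(a)=a(\gamma)\,b(\gamma)\qquad(a\in C^*(\Lambda)).$$
So $\delta_\eta(a)=a\otimes\kappa$ forces $\operatorname{supp}a\subseteq b^{-1}(\kappa)$. An isomorphism as in (4) therefore satisfies (3.2), and Proposition 4 gives (1). ∎

## 4. The conjugacy theorems

The proof of the Main Theorem is complete. We now derive the characterisations of conjugacy in [CR, Theorems 4.2 and 6.1].

Let $k_1=k_2=k$, $\Gamma=\mathbb Z^k$ and $\eta_i=d$, so that $b_i=c$. The gauge action $\beta$ satisfies $\beta_z(1_U)=z^m1_U$ for $U\subseteq c^{-1}(m)$. Hence $(\beta_za)(\gamma)=z^{c(\gamma)}a(\gamma)$ for all $a$. As with coactions, it follows that $c$-preserving groupoid isomorphisms induce gauge-equivariant isomorphisms, and that gauge-equivariant isomorphisms satisfy (3.2).

An *eventual one-sided conjugacy* is a homeomorphism $h$ such that $h$ and $h^{-1}$ each satisfy (O1) with continuous $f_m$ and with $g_m=f_m+m$.

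**Corollary 5.** *The following are equivalent.*

1. *There is an eventual one-sided conjugacy $X_1\to X_2$.*
2. *There is a $c$-preserving isomorphism $G_1\to G_2$.*
3. *There is a diagonal-preserving gauge-equivariant $*$-isomorphism $C^*(\Lambda_1)\to C^*(\Lambda_2)$.*
4. *There is a diagonal-preserving $\mathbb Z^k$-graded ring isomorphism (equivalently, $*$-algebra isomorphism) $\mathrm{KP}_R(\Lambda_1)\to\mathrm{KP}_R(\Lambda_2)$.*

*Proof.* Here an orbit cocycle is graded exactly when $p_m=m$, and then (O2) is automatic. By Lemma 2, $h$ is an eventual one-sided conjugacy exactly when $(x,m,y)\mapsto(hx,m,hy)$ and the corresponding map for $h^{-1}$ are continuous homomorphisms. These maps are mutually inverse, so (1) and (2) are equivalent. The rest follows from Proposition 4 and the remarks above. ∎

Let $\mathcal N=\mathbb N\times\mathbb N$ be the discrete pair groupoid. Then $G\times\mathcal N$ is a $\mathbb Z^k$-relation on $X\times\mathbb N$, with $c$ taken from the first factor. Its algebras are $C^*(\Lambda)\otimes\mathcal K$ and $\mathrm{KP}_R(\Lambda)\otimes M_\infty(R)$. Their diagonals are the original diagonals tensored with the diagonal matrices.

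If $\Lambda$ is row-finite with finitely many vertices and no sinks or sources, then $X$ is the compact space of infinite paths. Each $\sigma^m$ is then a surjective local homeomorphism of $X$. The two-sided path space is the inverse limit
$$\overline X=\{(x_p)_{p\in\mathbb Z^k}\in X^{\mathbb Z^k}:\sigma^mx_p=x_{p+m}\text{ for all }p,m\},$$
where $x_p$ is the tail $x(p,\infty)$ of the two-sided path $x$. The group $\mathbb Z^k$ acts on $\overline X$ by shifts.

**Corollary 6.** *For finitely aligned $k$-graphs, the following are equivalent.*

1. *There is a $c$-preserving isomorphism $G_1\times\mathcal N\to G_2\times\mathcal N$.*
2. *There is a diagonal-preserving $*$-isomorphism $C^*(\Lambda_1)\otimes\mathcal K\to C^*(\Lambda_2)\otimes\mathcal K$ that intertwines the actions $\beta\otimes\mathrm{id}$.*
3. *There is a diagonal-preserving $\mathbb Z^k$-graded ring isomorphism (equivalently, $*$-algebra isomorphism) $\mathrm{KP}_R(\Lambda_1)\otimes M_\infty(R)\to\mathrm{KP}_R(\Lambda_2)\otimes M_\infty(R)$.*

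*If both graphs are row-finite with finitely many vertices and no sinks or sources, these are also equivalent to:*

4. *The two-sided shifts $\overline X_1$ and $\overline X_2$ are conjugate.*

Carlsen and Rout also restate (1) in terms of a stabilised graph, whose groupoid they identify with $G\times\mathcal N$. We work with $G\times\mathcal N$ directly.

*Proof.* Conditions (1)–(3) are equivalent by Proposition 4 applied to $G_i\times\mathcal N$, exactly as above. Under the extra hypotheses, we show that (1) and (4) are each equivalent to the following form of Williams' shift equivalence [W].

**(SE)** There are $l\in\mathbb N^k$ and continuous shift-commuting maps $\pi:X_1\to X_2$ and $\pi':X_2\to X_1$ with $\pi'\pi=\sigma^l$ and $\pi\pi'=\sigma^l$.

*(SE) implies (4).* Apply $\pi$ and $\pi'$ coordinatewise to the inverse limits. Both composites are invertible shifts, so $\pi$ gives a conjugacy.

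*(4) implies (SE).* Let $H$ be a conjugacy, and put $\mathbf 1=(1,\dots,1)$. By compactness there is $q\in\mathbb N^k$ such that $(Hx)(0,\mathbf 1)$ depends only on $x(-q,q)$, and likewise for $H^{-1}$. Since $H$ commutes with the shifts, $(Hx)(q,\infty)$ is a continuous function $\pi$ of $x(0,\infty)$. Define $\pi'$ from $H^{-1}$ in the same way. Then (SE) holds with $l=2q$.

*(1) implies (SE).* Let $\phi$ be the isomorphism. On units, write $\phi(x,0)=(Fx,i(x))$ and $\phi^{-1}(y,0)=(F'y,i'(y))$. For each standard generator $e$ of $\mathbb N^k$, the maps
$$x\mapsto(Fx,e,F\sigma^ex)\in G_2,\qquad x\mapsto(x,0,F'Fx)\in G_1$$
are continuous, being the first components of $\phi(t_e(x),(0,0))$ and $\phi^{-1}(Fx,(i(x),0))$. So their images are compact.

For $m\in\mathbb N^k$, the open sets $Z(q+m,q)$ increase with $q$ and cover $c^{-1}(m)$. Hence, for large $q$,
$$\sigma^{q+e}F=\sigma^qF\sigma^e\ \text{ for every }e,\qquad\sigma^q=\sigma^qF'F,$$
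and the same holds with $F$ and $F'$ exchanged. So $\pi=\sigma^qF$ and $\pi'=\sigma^qF'$ commute with the shifts, and $\pi'\pi=\sigma^q\pi'F=\sigma^{2q}$. Likewise $\pi\pi'=\sigma^{2q}$.

*(SE) implies (1).* The two identities in (SE) show that $\pi$ and $\pi'$ are surjective and locally injective. If $\pi'$ is injective on an open set $Y$, and $O\subseteq\pi^{-1}(Y)$ is open, then $\pi(O)=Y\cap\pi'^{-1}(\sigma^lO)$ is open. So $\pi$ is a local homeomorphism.

Put $\tilde\pi(x,i)=\pi x$. Partition $X_1\times\mathbb N$ into compact open sets $K_0,K_1,\dots$ on each of which $\tilde\pi$ is injective. Every point of $X_2$ lies in infinitely many of the clopen sets $\tilde\pi(K_j)$. Therefore
$$H(\xi)=\big(\tilde\pi\xi,\ \#\{j<n:\tilde\pi\xi\in\tilde\pi(K_j)\}\big)\qquad(\xi\in K_n)$$
defines a bijective local homeomorphism $H:X_1\times\mathbb N\to X_2\times\mathbb N$. By (SE),
$$\sigma^mx=\sigma^ny\ \Longrightarrow\ \sigma^m\pi x=\sigma^n\pi y\ \Longrightarrow\ \sigma^{m+l}x=\sigma^{n+l}y.$$
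So $(\xi,p,\xi')\mapsto(H\xi,p,H\xi')$ is a bijective $c$-preserving homomorphism $G_1\times\mathcal N\to G_2\times\mathcal N$. Both it and its inverse carry $Z(m,n)\times\mathcal N$ into $Z(m+l,n+l)\times\mathcal N$. On the latter set an arrow depends continuously on its range and source, by (2.1). Hence both maps are continuous. ∎

## References

[AER] S. E. Arklint, S. Eilers and E. Ruiz, *A dynamical characterization of diagonal preserving $*$-isomorphisms of graph $C^*$-algebras*, arXiv:1605.01202.

[BCW] N. Brownlowe, T. M. Carlsen and M. F. Whittaker, *Graph algebras and orbit equivalence*, Ergodic Theory Dynam. Systems 37 (2017), 389–417.

[CK] G. G. de Castro and E. J. Kang, *A categorical interpretation of continuous orbit equivalence for partial dynamical systems*, arXiv:2412.03813.

[CP] L. O. Clark and Y. E. P. Pangalela, *Kumjian–Pask algebras of finitely aligned higher-rank graphs*, J. Algebra 482 (2017), 364–397.

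[CR] T. M. Carlsen and J. Rout, *Orbit equivalence of higher-rank graphs*, J. Operator Theory 86 (2021), 395–424. Numbering follows the March 2019 version, arXiv:1903.07179.

[CR2] T. M. Carlsen and J. Rout, *Diagonal-preserving graded isomorphisms of Steinberg algebras*, arXiv:1611.09749.

[CRST] T. M. Carlsen, E. Ruiz, A. Sims and M. Tomforde, *Reconstruction of groupoids and $C^*$-rigidity of dynamical systems*, Adv. Math. 390 (2021), 107923.

[CW] T. M. Carlsen and M. L. Winger, *Orbit equivalence of graphs and isomorphism of graph groupoids*, arXiv:1610.09942.

[FMY] C. Farthing, P. S. Muhly and T. Yeend, *Higher-rank graph $C^*$-algebras: an inverse semigroup and groupoid approach*, Semigroup Forum 71 (2005), 159–187.

[M] K. Matsumoto, *Orbit equivalence of topological Markov shifts and Cuntz–Krieger algebras*, Pacific J. Math. 246 (2010), 199–225.

[S] B. Steinberg, *Diagonal-preserving isomorphisms of étale groupoid algebras*, J. Algebra 518 (2019), 412–439.

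[W] R. F. Williams, *Classification of subshifts of finite type*, Ann. of Math. 98 (1973), 120–153.
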